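\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Partially composite SIMP dark mesons and dark photon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a dark QCD with $Z'$-portal in which the non-resonant Wess-Zumino-Witten $3\to2$ process sets the relic density and the Bullet cluster bound is met at $m_\pi/F\simeq5$, with only two colors. We first show that, in the minimal coset and at leading order, a stable pure meson needs $m_\pi/F\gtrsim9.5$ for any quark masses and vector-like charges. This obstruction disappears when the charged meson mixes with a slightly lighter elementary scalar. Dark matter is then exactly stable, and its strong self-scattering falls as the fourth power of its meson fraction. We also derive the window for the gauge kinetic mixing.
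\end{abstract}

\section{Introduction}

A thermal relic needs a reaction that changes its particle number. For WIMP dark matter (DM), this is pair annihilation into Standard Model (SM) particles. For Strongly Interacting Massive Particles (SIMP), it is a $3\to2$ process within the dark sector \cite{simp}. The mesons of a dark QCD are natural SIMP candidates \cite{simplest}, since the Wess-Zumino-Witten (WZW) term \cite{wzw} supplies a 5-point vertex with a quantized coefficient.

The heat released by the $3\to2$ process must be passed to the SM. Lee and Seo achieved this with a kinetically mixed $Z'$, choosing the quark charges so that the anomalous meson decays cancel \cite{leeseo}. The singlet meson of their three-flavor model was later found to decay through higher-order operators \cite{berlin,katz}. Exact stability is possible with $Sp(N_c)$ or $SO(N_c)$ color \cite{hkm}, or with a $G$-parity \cite{berlin}.

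A second difficulty has remained. Both annihilation and self-scattering are governed by $\xi\equiv m_\pi/F$, where we normalize $F$ to be $92\,{\rm MeV}$ in QCD. The relic density and the Bullet cluster bound, $\sigma_{\rm self}/m_{\rm DM}\lesssim1\,{\rm cm^2/g}$ \cite{bullet}, together push $\xi$ close to $4\pi$, where the chiral expansion fails \cite{hansen,kamada,bijnens}. The benchmark of Ref.~\cite{leeseo} has $\xi=10$ in our normalization. The known remedies enhance the annihilation through resonances \cite{choi,braat}, light vector mesons \cite{berlin,bernreuther}, bound states \cite{chu} or a $\theta$-vacuum \cite{theta}, or they give up thermal contact with the SM \cite{hidden}. Some of them reach small $\xi$, but the self-scattering of the mesons continues to limit the DM mass. In the resonant $Z'$ model of Ref.~\cite{braat}, for example, it requires $m_\pi\gtrsim15\,{\rm MeV}\times\xi^{4/3}$, or $130\,{\rm MeV}$ at $\xi=5$.

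In this article, we keep the WZW contact interaction and the $Z'$-portal, and remove the self-interaction constraint itself. We first derive a lower bound on $\xi$ for the coset $SU(4)/Sp(4)$, which shows that no choice of quark masses or charges solves the problem. We then add one elementary scalar that mixes with the charged meson. For $N_c=2$, we obtain the relic density at $m_{\rm DM}=20\,{\rm MeV}$ and $\xi=5.1$, with $\sigma_{\rm self}/m_{\rm DM}\lesssim0.2\,{\rm cm^2/g}$. The stable model of Ref.~\cite{hkm} needs $\xi\gtrsim11.5$ in the same approximations when its mesons are degenerate, so the expansion parameter $(\xi/4\pi)^2$ drops from $0.84$ to $0.16$. The price is a mass coincidence at the ten percent level.

The mechanism is a form of coannihilation \cite{griest}. Conversions between SIMP species and their effect on self-scattering have been studied for elementary fields \cite{split,reshuffled,pfimp}. Mass splittings among dark mesons have been studied in Refs.~\cite{simplest,katz,ielder,bijnens}, and it is known that a lighter singlet meson scatters less \cite{simplest,bijnens}. To our knowledge, the bound for arbitrary spectra and the partially composite model given below are new.

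\section{SIMP paradigm with split masses}

Consider real scalar species of masses $m_i$, the lightest being $m_{\rm DM}$, in kinetic equilibrium with the SM at $x=m_{\rm DM}/T$. Fast $2\to2$ conversions fix their fractions of the total number density $n$ to be
\be
w_i=\frac{1}{\cal N}\Big(\frac{m_i}{m_{\rm DM}}\Big)^{3/2}e^{-(m_i-m_{\rm DM})/T},\qquad \sum_iw_i=1 .
\ee
The total density obeys $\dot n+3Hn=-\langle\sigma v^2\rangle(n^3-n^2n_{\rm eq})$. Here $\langle\sigma v^2\rangle$ is the sum of $w_iw_jw_k\langle\sigma v^2\rangle_{ijk\to lm}$ over all channels.

A WZW vertex joins five distinct species with the amplitude ${\cal M}=g_5\,\epsilon^{\mu\nu\rho\sigma}p_{1\mu}p_{2\nu}p_{3\rho}p_{4\sigma}$. In the center-of-mass frame, $|{\cal M}|=g_5M|({\bf p}_1\times{\bf p}_2)\cdot{\bf q}|$. In this expression $M\simeq m_1+m_2+m_3$ is the total energy and ${\bf q}$ is the momentum of a final particle. Each Cartesian component of the initial momenta is Gaussian, with covariance $C_{ij}=T(m_i\delta_{ij}-m_im_j/M)$. Hence
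\be
\langle|{\bf p}_1\times{\bf p}_2|^2\rangle=6(C_{11}C_{22}-C_{12}^2)=6T^2\,\frac{m_1m_2m_3}{M}.
\ee
The average over the direction of ${\bf q}$ gives $q^2/3$, the two-body phase space is $q/(4\pi M)$, and the normalization of the initial state is $1/(8m_1m_2m_3)$. At leading order in $T$, we thus find
\be
\langle\sigma v^2\rangle_{123\to45}=\frac{g_5^2\,q^3\,T^2}{16\pi}. \label{channel}
\ee
The five masses enter only through $q$.

For the yield $Y=n/s$, we use the usual sudden freeze-out approximation,
\be
\frac{1}{Y_\infty^2}=2\int_{x_f}^\infty\frac{s^2\langle\sigma v^2\rangle}{xH}\,dx,\qquad
0.0135\,{\cal N}x_f^{3/2}e^{-x_f}=Y_\infty=\frac{0.437\,{\rm eV}}{m_{\rm DM}}. \label{yield}
\ee
The second relation sets the equilibrium yield at $x_f$ equal to the observed one. We have taken $g_*=10.75$, for which $s^2/H=20.5\,M_PT^4$ with $M_P$ the reduced Planck mass. All numbers below are evaluated from such analytic formulas.

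\section{A bound on SIMP dark mesons with WZW term}

The smallest model has $Sp(N_c)$ color, with $N_c$ even and $Sp(2)=SU(2)$, and two Dirac quarks $u,d$. Its five mesons live on $SU(4)/Sp(4)=S^5$. We describe them by a unit vector $(n_0,n_a)$ with $\pi_a=Fn_a$, $a=1,\dots,5$. For degenerate quarks,
\be
{\cal L}=\frac{F^2}{2}(\partial n)^2+m_\pi^2F^2n_0+\frac{N_c}{120\pi^2F^5}\,\epsilon^{\mu\nu\rho\sigma}\epsilon_{abcde}\,\pi_a\partial_\mu\pi_b\partial_\nu\pi_c\partial_\rho\pi_d\partial_\sigma\pi_e+\cdots . \label{chiral}
\ee
The last term is the WZW term at level $N_c/2$ \cite{kamada}, and it gives $g_5=N_c/(\pi^2F^5)$. With $q_0=\sqrt5\,m_\pi/2$, eq.~(\ref{channel}) leads to
\be
\langle\sigma v^2\rangle=\frac{5\sqrt5\,N_c^2\,\xi^{10}\,T^2}{128\pi^5m_\pi^7}\,E(x),\qquad
E=\sum_{a<b<c}w_aw_bw_c\Big(\frac{q_{abc}}{q_0}\Big)^3 . \label{rate}
\ee
Degenerate mesons have $E=10/125=0.08$, which reproduces the result of Ref.~\cite{kamada}. Inserting eq.~(\ref{rate}) into eq.~(\ref{yield}), we obtain the relic density condition
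\be
\xi^{10}=\frac{x_f^6}{N_c^2\,\bar E}\Big(\frac{m_{\rm DM}}{97\,{\rm MeV}}\Big)^3\Big(\frac{m_\pi}{m_{\rm DM}}\Big)^7,\qquad
\bar E=6x_f^6\int_{x_f}^\infty\frac{E(x)}{x^7}\,dx . \label{relic}
\ee
An error of a factor of two in the rate changes $\xi$ by only $7\%$.

We now allow arbitrary quark masses and vector-like $Z'$ charges, or more generally any meson potential that is even in $\pi_a$. We work at leading order and neglect non-resonant $Z'$ exchange. In the rest of this section, DM is the lightest meson and $m_\pi$ denotes its mass. The bound follows in three steps.

First, DM that is stabilized by a symmetry has $N\geq2$ degenerate real components. Indeed, the symmetry $U(1)_u\times U(1)_d$ arranges the mesons into two complex fields, $\bar ud$ and $ud$, and one real field $\pi_3$. If the two quarks have equal masses and equal absolute charges, $\pi_3$ belongs to an $SU(2)$ triplet. Otherwise no symmetry exchanges the flavors, so $\pi_3$ is a singlet and nothing forbids $\pi_3\to Z'^*Z'^*\to4e$.

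Second, such a multiplet has an irreducible self-scattering. The kinetic term in eq.~(\ref{chiral}) contains the vertex $(\pi_a\partial\pi_a)^2/(2F^2)$, so the amplitude is \cite{weinberg}
\be
{\cal M}_{abcd}=\frac{s\,\delta_{ab}\delta_{cd}+t\,\delta_{ac}\delta_{bd}+u\,\delta_{ad}\delta_{bc}}{F^2}+W_{abcd}. \label{amp}
\ee
The constant tensor $W$ comes from the potential and is totally symmetric. At threshold, the part of ${\cal M}$ orthogonal to all totally symmetric tensors is
\be
\frac{4}{3}\,\xi^2\,(2\delta_{ab}\delta_{cd}-\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}).
\ee
Its squared norm is $\frac{32}{3}N(N-1)\xi^4$, and no potential can cancel it. Therefore
\be
\sigma_{\rm self}=\frac{\sum|{\cal M}_{abcd}|^2}{128\pi m_\pi^2N^2}\ \geq\ \Big(1-\frac1N\Big)\frac{\xi^4}{12\pi m_\pi^2}\ \geq\ \frac{\xi^4}{24\pi m_\pi^2}. \label{floor}
\ee
Since $1\,{\rm cm^2/g}=4578\,{\rm GeV}^{-3}$, the cluster bound requires $m_\pi\geq14.3\,{\rm MeV}\times\xi^{4/3}$.

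Third, mass splittings cannot raise the annihilation rate appreciably. Write the masses as $m_\pi(1+\delta_a)$ with $\delta_a\geq0$. In every channel $q^2\leq M^2/4-m_\pi^2$. The logarithm of the right-hand side is concave in $M$, so its tangent at $M=3m_\pi$ gives $(q_{abc}/q_0)^3\leq e^{1.8(\delta_a+\delta_b+\delta_c)}$. Maclaurin's inequality then yields
\be
E\leq0.08\,\Big(\sum_aw_ae^{1.8\delta_a}\Big)^3 .
\ee
As $N\geq2$, at most three mesons have $\delta_a>0$, and each of these has $w_a\leq\frac12e^{-(x-1.5)\delta_a}$. It follows that
\be
\sum_aw_a\big(e^{1.8\delta_a}-1\big)\leq\frac32\,\max_{\delta\geq0}\ 1.8\,\delta\,e^{-(x-3.3)\delta}<\frac{1}{x-3.3},
\ee
and hence $E\leq0.096$ for $x\geq20$.

Combining the last two steps with eq.~(\ref{relic}), and using $x_f\simeq21$ from eq.~(\ref{yield}), we arrive at
\be
\xi\ \geq\ 0.45\,x_f\Big(\frac{2}{N_c}\Big)^{1/3}\simeq\ 9.5\,\Big(\frac{2}{N_c}\Big)^{1/3}. \label{nogo}
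\ee
For $N_c=2$, this also implies $m_\pi\gtrsim290\,{\rm MeV}$. The degenerate model has $\sigma_{\rm self}=9\xi^4/(128\pi m_\pi^2)$ and $\bar E=0.08$, which give $\xi\gtrsim11.5$ and $m_\pi\gtrsim440\,{\rm MeV}$. Thus rearranging the spectrum gains less than $20\%$ in $\xi$, and the leading-order theory has no solution in the region where it can be trusted.

\section{Partially composite dark mesons}

The bound (\ref{nogo}) rests on the fact that the same particles annihilate at freeze-out and scatter in halos today. We now separate these roles. Following Ref.~\cite{hkm}, we take a degenerate doublet $q=(u,d)$ with unit charge under $U(1)_D$. The mesons are a neutral isospin triplet $\pi_{1,2,3}$ and an isoscalar diquark $\pi^+=(\pi_4+i\pi_5)/\sqrt2$ of charge two. We add a color-singlet complex scalar $S$, also of charge two, with
\be
{\cal L}_S=|D_\mu S|^2-M_S^2|S|^2-\lambda_S|S|^4+\big(y\,S^*q^TC\gamma_5\tau_2\,\Omega\,q+{\rm h.c.}\big).
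\ee
Here $\Omega$ is the $Sp(N_c)$ invariant tensor. The Higgs-portal coupling of $S$ is taken to be negligible. The $Z'$ has a St\"uckelberg mass, so the dark charge is exactly conserved, and so is isospin. The lightest charged state and the lightest triplet are therefore stable to all orders. No singlet meson appears.

The Yukawa operator is a chiral partner of the quark mass term. At leading order, it and the $Z'$ loop add to eq.~(\ref{chiral})
\be
\delta{\cal L}=\mu^2(S^*\pi^++{\rm h.c.})-\delta_D|\pi^+|^2,\qquad \mu^2\sim y\,\frac{m_\pi^2F}{m_q}. \label{mix}
\ee
From now on $m_\pi$ is the triplet mass. Rescaling the pion mass difference in QCD suggests $\delta_D\sim80\,\alpha_DF^2$ with $\alpha_D=g_D^2/4\pi$, but we treat $\delta_D$ as an input. The charged mass eigenstates $\chi$ and $\chi'$ satisfy
\be
\pi^+=\sqrt Z\,\chi+\sqrt{1-Z}\,\chi',\qquad \mu^2=\sqrt{Z(1-Z)}\,(m_{\chi'}^2-m_\chi^2),
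\ee
together with $m_\pi^2+\delta_D=Zm_\chi^2+(1-Z)m_{\chi'}^2$. We choose $M_S$ so that $m_\chi<m_\pi$. Then $\chi$ is the DM and $Z$ is its meson fraction. Our benchmark is
\be
Z=0.1,\quad m_\pi=1.03\,m_\chi,\quad m_{\chi'}=1.07\,m_\chi,\quad \alpha_D=0.02,\quad m_{Z'}=4m_\chi,\quad 0\leq\lambda_S\leq0.05 . \label{bench}
\ee
It has $\delta_D=0.066\,m_\pi^2$, in line with the above estimate at $\xi\simeq5$.

The terms in eq.~(\ref{mix}) are exactly quadratic in our coordinates, so they create no new vertices. Every tree amplitude of the strong sector is the one from eq.~(\ref{chiral}), multiplied by $\sqrt Z$ for each $\chi$ leg and by $\sqrt{1-Z}$ for each $\chi'$ leg.

We begin with the freeze-out. Let $r$ and $r'$ be the populations of one triplet component and one $\chi'$ component, relative to one $\chi$ component. Each of the flavors $4$ and $5$ enters an initial state with the weight $v=Z+(1-Z)r'$, and the overlaps in the final state sum to one. For the benchmark, $q^3$ differs from $q_0^3$ by less than $15\%$ in every channel. Neglecting this difference, we get
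\be
E=\frac{r^3+6r^2v+3rv^2}{{\cal N}^3},\qquad {\cal N}=2+3r+2r' . \label{Emix}
\ee
This remains of the same order as $Z\to0$, because the mesons are still abundant at freeze-out. For the benchmark, $r=1.045\,e^{-0.03x}$ and $r'=1.107\,e^{-0.07x}$. Eq.~(\ref{Emix}) is then well approximated by $E=0.0145\,e^{-0.048(x-19)}$ for $19\leq x\leq35$, so $\bar E\simeq0.85\,E(x_f)$.

The values of $\xi$ that follow from eq.~(\ref{relic}) are listed in Table~\ref{tab}. We stay at $m_\chi\geq20\,{\rm MeV}$, above the limit of about $10\,{\rm MeV}$ from BBN and the CMB \cite{sabti}. The spectrum need not be finely adjusted. For $m_\chi=20\,{\rm MeV}$, $N_c=2$ and $m_{\chi'}-m_\pi=0.04\,m_\chi$, $\xi$ ranges from $4.7$ to about $6.4$ as $m_\pi/m_\chi$ goes from $1$ to $1.1$.

\begin{table}[t]
\centering
\begin{tabular}{c|ccccc|cc}
\hline
 & \multicolumn{5}{c|}{partially composite} & \multicolumn{2}{c}{degenerate mesons}\\
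$m_{\rm DM}$ [MeV] & $x_f$ & $\bar E$ & $\xi$ & $\xi\ (N_c=4)$ & $\sigma_{\rm self}/m_{\rm DM}$ & $\xi$ & $\sigma_{\rm self}/m_{\rm DM}$\\
\hline
20 & 19.2 & 0.0122 & 5.1 & 4.4 & $\lesssim0.17$ & 4.1 & 180\\
30 & 19.7 & 0.0119 & 5.8 & 5.1 & $\lesssim0.06$ & 4.7 & 90\\
50 & 20.2 & 0.0116 & 6.9 & 6.0 & $\lesssim0.02$ & 5.6 & 40\\
\hline
\end{tabular}
\caption{Solutions of eq.~(\ref{relic}) for the benchmark (\ref{bench}) and for pure degenerate mesons, with $N_c=2$ unless indicated. Cross sections are in ${\rm cm^2/g}$. The upper limits follow from eqs.~(\ref{self}), (\ref{abound}) and (\ref{elem}) in the absence of a two-meson bound state.}
\label{tab}
\end{table}

The conversions assumed above are very fast. For a given triplet component, $\pi_a\pi_a\to\chi\bar\chi$ has the amplitude $Z(s-m_\pi^2)/F^2\simeq3Z\xi^2$, so that
\be
(\sigma v)_{\rm conv}=\frac{9Z^2\xi^4}{32\pi m_\pi^2}\sqrt{1-\frac{m_\chi^2}{m_\pi^2}}\,.
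\ee
At $m_\chi=20\,{\rm MeV}$, this gives $n(\sigma v)_{\rm conv}/H\simeq8\times10^{12}Z^2$ at freeze-out. At $T=(m_\pi-m_\chi)/30$, when the inverse process is negligible, the ratio is still $10^{11}Z^2$. From then on, the triplet fraction $f$ obeys $\dot f=-\frac13n(\sigma v)_{\rm conv}f^2$. Integrating with $n\propto a^{-3}$ and $H\propto a^{-2}$, we find $f\lesssim3\times10^{-11}/Z^2$ today. The state $\chi'$ is removed similarly by $\chi'\bar\chi'\to\pi\pi$ and $\chi'\chi\to\chi\chi$. Halos therefore consist of $\chi$ and $\bar\chi$, whose velocities are far too small to excite the heavier states.

We turn to the self-scattering. Let $a=-{\cal M}/(32\pi m_\chi)$ be the scattering length on a normalized symmetric two-particle state. The first equality in eq.~(\ref{floor}), with $N=2$, becomes
\be
\sigma_{\rm self}=2\pi\,(2a_{++}^2+a_{+-}^2), \label{self}
\ee
where $a_{++}$ refers to $\chi\chi$ and $a_{+-}$ to $\chi\bar\chi$. The mass term in eq.~(\ref{chiral}) shifts $s,t,u$ in eq.~(\ref{amp}) by $-m_\pi^2$. At tree level, the strong interaction thus gives
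\be
a_{++}=\frac{Z^2m_\pi^2}{16\pi F^2m_\chi},\qquad a_{+-}=-\frac{Z^2(2m_\chi^2-m_\pi^2)}{8\pi F^2m_\chi}.
\ee
The cross section is suppressed by $Z^4$, while the annihilation rate (\ref{Emix}) is not. This is how the bound (\ref{nogo}) is avoided.

The tree-level result is not sufficient, however. The mesons scatter in the singlet and $\bf14$ channels of $SO(5)$, with leading-order scattering lengths $a_1=-13\xi^2/(32\pi m_\pi)$ and $a_{14}=\xi^2/(16\pi m_\pi)$. The first is large at $\xi\simeq5$. We therefore sum the rescattering to all orders in the zero-range approximation \cite{braaten}, leaving $a_1$ arbitrary.

Let $A$ be the matrix on symmetric meson pairs with eigenvalues $a_1$ and $a_{14}$. The mixing is a one-body term, so it affects only the propagation between collisions. At the DM threshold, an intermediate pair of mass eigenstates has the imaginary momentum $\kappa_{ij}=[m_\chi(m_i+m_j-2m_\chi)]^{1/2}$. The two-particle loop is then a diagonal matrix $K$, equal to $\kappa_\pi\equiv\kappa_{\pi\pi}$ on neutral pairs and to
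\be
\kappa_D=2Z(1-Z)\,\kappa_{\chi\chi'}+(1-Z)^2\kappa_{\chi'\chi'}
\ee
on charged pairs. Summing the geometric series and attaching four $\chi$ legs, we obtain
\be
a_{++}=\frac{Z^2a_{14}}{1-\kappa_Da_{14}},\qquad a_{+-}=Z^2\,\langle e|(A^{-1}-K)^{-1}|e\rangle,\qquad |e\rangle=\frac{|44\rangle+|55\rangle}{\sqrt2}. \label{resum}
\ee
The state $|e\rangle$ has squared overlap $2/5$ with the singlet. The corrections to eq.~(\ref{resum}) are of relative order $\kappa/m_\pi$.

For the benchmark, $\kappa_\pi=0.245\,m_\chi$ and $\kappa_D=0.35\,m_\chi$, with $0<\kappa_Da_{14}<1$. Let $d$ be the distance of $1/a_1$ from the interval $[\kappa_\pi,\kappa_D]$. If $d>0$, the matrix $X=A^{-1}-K$ is invertible for all $\kappa_\pi\leq K\leq\kappa_D$. Moreover $\delta(X^{-1})=X^{-1}\delta K\,X^{-1}$ is non-negative for $\delta K\geq0$. So $a_{+-}$ lies between its values at $K=\kappa_\pi$ and $K=\kappa_D$, where $X$ is diagonal in the $SO(5)$ channels. This gives
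\be
|a_{+-}|\leq Z^2\Big[\frac{2}{5d}+\frac35\,\frac{a_{14}}{1-\kappa_Da_{14}}\Big]. \label{abound}
\ee
If the singlet channel has no bound state, then $a_1<0$ and $d\geq\kappa_\pi$, however large $|a_1|$ is. If it has one, as lattice results for $N_c=2$ indicate for some quark masses \cite{drach}, the suppression survives unless that state lies at the $\chi\bar\chi$ threshold.

Finally, $Z'$ exchange and the quartic coupling add the small terms
\be
\delta a_{++}=\frac{4\alpha_Dm_\chi}{m_{Z'}^2}+\frac{\lambda_S}{8\pi m_\chi},\qquad
\delta a_{+-}=-\frac{4\alpha_Dm_\chi}{m_{Z'}^2}+\frac{\lambda_S}{4\pi m_\chi}, \label{elem}
\ee
where we have set $1-Z\simeq1$. Take $m_\chi=20\,{\rm MeV}$, $d\geq\kappa_\pi$ and the leading-order value of $a_{14}$. Then $m_\chi a_{++}\leq0.60Z^2+0.007$ and $m_\chi|a_{+-}|\leq2.0Z^2+0.005$. Eq.~(\ref{self}) gives $\sigma_{\rm self}/m_\chi\lesssim0.17\,{\rm cm^2/g}$ for $Z=0.1$, three orders of magnitude below the value for pure mesons of the same mass. The Bullet cluster bound is met for $Z\lesssim0.17$, and the conversions remain complete down to $Z\sim10^{-3}$.

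\section{Communication to dark matter via $Z'$-portal}

A kinetic mixing $\varepsilon$ between the $Z'$ and the photon couples the $\chi$ and $\chi'$ currents to electrons. The effective coupling $G$ is given by
\be
G^2=\frac{64\pi^2\alpha\,\alpha_D\,\varepsilon^2}{m_{Z'}^4}=\frac{4.6\,\zeta}{m_\chi^4},\qquad \zeta\equiv\alpha_D\,\varepsilon^2\Big(\frac{m_\chi}{m_{Z'}}\Big)^4 .
\ee
As emphasized in Refs.~\cite{hkm,elder}, kinetic equilibrium is a condition on the transfer of energy. An electron of energy $\omega\ll m_\chi$ scatters with $d\sigma/d\Omega=G^2\omega^2(1+\cos\theta)/(8\pi^2)$ and transfers the squared momentum $2\omega^2(1-\cos\theta)$. We sum over the four electron and positron states, including Pauli blocking, and use detailed balance. A charged particle at the dark temperature $T_D$ then loses energy at the rate
\be
\frac{4G^2}{3\pi^3}\,\frac{T_D-T}{2m_\chi T}\int_0^\infty d\omega\,\omega^6f_e(1-f_e)=\frac{31\pi^3}{63}\,\frac{G^2T^6(T_D-T)}{m_\chi},
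\ee
where $f_e$ is the Fermi distribution. Only the fraction $f_c=(2+2r')/{\cal N}\simeq0.59$ of the dark particles is charged. The $3\to2$ process releases at most $m_\chi xH$ per particle and unit time. Requiring $T_D-T\leq0.1\,T$ at freeze-out, we obtain
\be
\zeta\ \gtrsim\ \frac{0.15\,x_f^6\,m_\chi}{f_c\,M_P}\simeq1\times10^{-13}\qquad(m_\chi=20\,{\rm MeV}). \label{lower}
\ee
The relevant electrons have $\omega\sim7T$, so recoil corrections make this limit uncertain by a factor of about two.

The crossed process $\chi\bar\chi\to e^+e^-$ is p-wave, with
\be
\langle\sigma v\rangle_{\rm ann}=\frac{G^2m_\chi T}{\pi\,(1-4m_\chi^2/m_{Z'}^2)^2}.
\ee
Including $\chi'$, it depletes the dark sector at the rate $2(1+r'^2)\,n\langle\sigma v\rangle_{\rm ann}/{\cal N}^2$. For the benchmark, this equals $9\times10^9\,\zeta H$ at freeze-out, and it is below $0.1H$ for $\zeta\lesssim1\times10^{-11}$. The semi-annihilation $\pi\pi\to\pi e^+e^-$ carries the same factor $G^2$ and is further suppressed by three-body phase space. Reactions with an on-shell $Z'$ are Boltzmann suppressed for $m_{Z'}=4m_\chi$.

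The two conditions leave a window of two orders of magnitude in $\zeta$. For $m_{Z'}=80\,{\rm MeV}$ and $\alpha_D=0.02$, it reads
\be
4\times10^{-5}\lesssim\varepsilon\lesssim4\times10^{-4}.
\ee
The $Z'$ decays invisibly. The NA64 limit at this mass is roughly $\varepsilon\lesssim10^{-4}$ \cite{na64}, which cuts into the upper part of the window. Since the DM itself is charged, it also scatters on electrons today, with $\sigma_e=G^2m_e^2/\pi\simeq9\times10^{-28}\,\zeta\;{\rm cm^2}$ at $m_\chi=20\,{\rm MeV}$. Eq.~(\ref{lower}) thus predicts $\sigma_e\gtrsim10^{-40}\,{\rm cm^2}$.

\section{Outlook}

With one elementary scalar, SIMP dark mesons with a $Z'$-portal can account for an exactly stable thermal relic at the smallest number of colors and without a resonance. The required $\xi$ lies well below the bound (\ref{nogo}), and within about $25\%$ of what degenerate mesons of the same mass would need if self-interactions were unconstrained. Improved missing-energy searches and electron recoil experiments can test the remaining window.

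Some limitations should be kept in mind. The scalar mass is an input that no symmetry ties to $m_\pi$. The value $\xi\simeq5$ is comparable to $m_K/F_\pi$ in QCD, so the higher-order corrections to the WZW amplitude, which we have not computed, may be sizable. A light vector meson or a singlet bound state would also open further annihilation channels. Such effects would shift the value of $\xi$ that gives the relic density, but the self-scattering would still be controlled separately by $Z$. Lattice determinations of $a_1$, $a_{14}$ and the 5-point amplitude near $\xi=5$ would make the predictions precise.

\end{document}
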